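\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mn}{M${}^\natural$}
\newcommand{\pmin}{\underline p}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ex}{ex}

\title{The Round Complexity of Ascending Auctions with Frictions:\\
Tight Bounds for Few Rates and Polynomial Bounds for Random Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oki and Sato showed that, for strong substitutes valuations and piecewise-linear payment functions, an ascending auction reaches the minimum Walrasian equilibrium price after finitely many iterations. We replace finiteness by quantitative bounds. Our auction raises one price cap common to all goods, and it converges for arbitrary continuous increasing payment functions. With $n$ buyers, $S$ units, $b$ breakpoints, and $k$ distinct slopes, it takes at most $(b+1)(nS)^{k+O(1)}$ rounds, and never more than $2^{O(S)}\operatorname{poly}(n,b)$. The linear growth of the exponent in $k$ is optimal. For $k$ up to order $\log m$, there is a unit-demand market with $m$ goods and linear payments on which \emph{every} ascending auction takes $m^{\Omega(k)}$ rounds. In particular, no ascending auction has polynomially many rounds in the worst case.

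This obstruction disappears under perturbation. If the friction rates are random, then for \emph{every} profile of valuations the expected number of rounds is polynomial, with a bound that does not depend on the valuations.
\end{abstract}

\section{Introduction}
A \emph{Walrasian equilibrium} of a market with indivisible goods consists of prices and an allocation that exhausts the supply and gives each buyer a bundle that she likes best. Equilibria exist for gross substitutes valuations \cite{KC}, which are the \Mn-concave functions of discrete convex analysis \cite{FY,Murota}. The auctions of Gul and Stacchetti \cite{GS} and Ausubel \cite{Ausubel} find the smallest equilibrium prices by raising prices and observing demand. However large the valuations are, their price path turns only polynomially many times in the number of buyers and units.

Taxes, tariffs, and commissions make the payment for a good a buyer-specific function of its price. Oki and Sato \cite{OS} extended the classical auctions to such \emph{frictions} by raising different prices at different speeds. Their main result \cite[Theorems 3.1 and 3.2]{OS} is that, for piecewise-linear payments, the auction stops after finitely many iterations at the minimum equilibrium price. They compute each direction in strongly polynomial time, but do not bound the number of iterations. They also observe that the polynomial bounds claimed for related procedures \cite{DHW,BEF} appear to miss a type of demand shift.

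This paper asks how many rounds an ascending auction needs in the presence of frictions.

\subsection{Our Contributions}
Let $n$, $m$, $S$, and $b$ be the numbers of buyers, goods, units, and breakpoints of payment functions. Table~\ref{tab} summarizes our bounds.

\textbf{(1) An Auction with a Price Cap.}
We raise a common cap $t$ and post prices $p(t)$ that clear all goods below the cap. This path reaches the minimum equilibrium price without any assumption of piecewise linearity. In the piecewise-linear case it uses the oracles of \cite{OS} and satisfies their Local Stability Condition, so it is their auction with a different direction rule. The advantage of the new rule is that $p(t)$ is determined by the market and $t$, without reference to the history.

\textbf{(2) Worst-Case Bounds.}
The number of rounds is at most single-exponential in $S$. It is at most $(b+1)(nS)^{k+O(1)}$ if the payment functions have $k$ distinct slopes.

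\textbf{(3) Polynomial Bounds under Perturbation.}
If each payment function is multiplied by an independent random factor, the expected number of rounds is polynomial for all valuations. A second bound covers random values and arbitrary continuous payments.

\textbf{(4) A Lower Bound for All Ascending Auctions.}
For $k=O(\log m)$, there is a unit-demand market with $k$ slopes on which every ascending auction needs $m^{\Omega(k)}$ rounds. This matches (2) up to the constant in the exponent. It also shows that the finiteness theorem of \cite{OS} cannot be strengthened to a polynomial worst-case bound under any demand-based direction rule.

\begin{table}[t]
\centering\small
\caption{Number of rounds with piecewise-linear payments. The guarantee in \cite{OS} is finiteness. The parameters $\phi$, $L$, and $V$ are defined in Theorem~\ref{thm:smooth}.}
\label{tab}
\begin{tabular}{lll}
\toprule
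Setting & Our auction & Every ascending auction\\
\midrule
$k$ distinct slopes & $(b+1)(nS)^{k+O(1)}$ & $m^{\Omega(k)}$ for $k=O(\log m)$\\
Arbitrary slopes & $2^{O(S)}\operatorname{poly}(n,b)$ & $m^{\Omega(\log m)}$\\
Random rates (expectation) & $O(\phi L(nmS)^2(nmS+b))$ & \\
Random values (expectation) & $O(\phi VnmS+b)$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with Related Literature}
\textbf{(1) Upper Bounds.}
Using logarithms of slopes as costs goes back to Alkan \cite{Alkan}, and the monotonicity of the optimal cost drives the finiteness proof in \cite{OS}. For rent division, polynomial bounds are known when the slopes are few \cite{Velez} or are small powers of a common base \cite{ABR}. Our bound for $k$ slopes follows this line. The matching lower bound and the bounds under perturbation need different arguments.

\textbf{(2) Lower Bounds.}
Alaei, Jain, and Malekian \cite{AJM} showed that ascending auctions can take arbitrarily long for general non-transferable utilities. Our markets have linear payments with slopes arbitrarily close to one. It follows that the gap that Oki and Sato noted in \cite{DHW,BEF} cannot be repaired for any ascending procedure that is steered only by demand sets and payment functions. This is a limitation of the auction format. We make no hardness claim about algorithms that read the valuations or query prices in an arbitrary order.

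\subsection{Other Related Work}
Existence and lattice structure of equilibria with frictions are established in \cite{FJJT,Schlegel}. Equilibria with price ceilings originate with Dr\`eze \cite{Dreze}. Our perturbation of the supply reflects the description of minimum prices by Mishra and Talman \cite{MT}.

Our hard instances adapt the recursion of Carstensen \cite{Carstensen} and Mulmuley and Shah \cite{MS} for parametric shortest paths; see also \cite{GR}. We make its scaling factor independent of the depth, so that each level adds just one slope. The single-exponential bound combines color-coding \cite{AYZ} with the divide-and-conquer used for parametric paths and assignments \cite{Gusfield,HY}. Smoothed analysis is due to Spielman and Teng \cite{ST}, and the closest analogue of our result is the analysis of successive shortest paths in \cite{BCMRR}.

\subsubsection*{Organization of the Paper}
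Section~\ref{sec:pre} gives the model. Section~\ref{sec:auction} presents the auction, states the main theorems, and proves correctness. Sections~\ref{sec:worst}, \ref{sec:smooth}, and~\ref{sec:lower} prove the worst-case, smoothed, and lower bounds. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}
We write $x(X)=\sum_{j\in X}x_j$ and let $\chi_X$ and $\chi_j$ denote characteristic vectors. Vectors are compared componentwise.

\subsection{Our Model}
There is a set $M=\{1,\dots,m\}$ of goods with integer supplies $s_j\ge1$, and $S=s(M)$. Each of $n\ge2$ buyers has a monotone \Mn-concave valuation $v_i$ on $[0,s]\cap\Z^M$ with $v_i(0)=0$. Buyer $i$ pays $q_{ij}(p_j)$ per unit of good $j$. The functions $q_{ij}\colon\R_+\to\R_+$ are public, continuous, and strictly increasing, vanish at $0$, and attain the value $v_i(\chi_j)$. When they are piecewise-linear, $b$ is their total number of breakpoints and $q'_{ij}$ is the right derivative. This case is the model of \cite{OS}.

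The \emph{demand set} $D_i(p)$ consists of the bundles $x_i$ maximizing $v_i(x_i)-\sum_jq_{ij}(p_j)x_{ij}$. A vector $p$ is an \emph{equilibrium price} if $\sum_ix_i=s$ for some $x_i\in D_i(p)$. The minimum equilibrium price is denoted by $\pmin$. Put
\[
\mu_i(X;p)=\min_{x_i\in D_i(p)}x_i(X),\qquad \mathcal O(X;p)=\sum_i\mu_i(X;p)-s(X).
\]
A set $X$ is \emph{over-demanded} if $\mathcal O(X;p)>0$. The function $\mathcal O(\cdot\,;p)$ is supermodular, so it has a unique minimal maximizer $X^*(p)$. A direction $d\ge0$ satisfies the \emph{Local Stability Condition} (LSC) of \cite{OS} at $p$ if its support is $X^*(p+\varepsilon d)$ for all small $\varepsilon\ge0$.

\begin{definition}\label{def:auction}
An \emph{ascending auction} assigns to each market a continuous nondecreasing path $\pi\colon[0,\infty)\to\R^M_+$ that starts at $0$ and eventually equals $\pmin$. It may learn valuations only through demand, in the following sense. Let $\pi$ be the path of one market, and let a second market differ only in its valuations. If the demand sets of the two markets agree at $\pi(\tau)$ for all $\tau\le\tau_0$, then the two paths agree on $[0,\tau_0]$. The number of \emph{rounds} is the least number of line segments that make up the path.
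\end{definition}

The auction of \cite{OS} is of this form, and it has at least as many iterations as rounds.

\subsection{Demand Sets}
Demand sets are \Mn-convex, that is, they are the integer points of integral generalized polymatroids. We use the following standard properties \cite{Fujishige,Murota}.

\begin{fact}\label{fact}
Let $D\subseteq\Z^M$ be a finite \Mn-convex set.
\begin{enumerate}
\item[(i)] Let $w\in\R^M$, $\theta\ge0$, and $X=\{j\mid w_j>\theta\}$. Every minimizer (maximizer) of $\langle w,x\rangle$ over $D$ minimizes (maximizes) $x(X)$ over $D$.
\item[(ii)] For $X\subseteq M$, the face of $\conv D$ minimizing $x(X)$ is the product of a base polyhedron in $\R^X$ and a polytope in $\R^{M\setminus X}$. The minimizers of a linear function on a base polyhedron depend only on the weak order of its coefficients.
\item[(iii)] Minkowski sums of \Mn-convex sets are \Mn-convex. If $\conv D$ meets a box with integral or infinite bounds, then so does $D$.
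\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:compare}
Let $x$ and $x'$ lie in the convex hulls of a buyer's demand sets at per-unit payments $r\in\R^M$ and $r'\in\R^M$, respectively. Let $\theta\ge0$ and $X=\{j\mid r'_j-r_j>\theta\}$. Then $x'(X)\le\kappa\le x(X)$, where the integer $\kappa$ is the least number of units from $X$ in a bundle demanded at $r$.
\end{lemma}
\begin{proof}
Divide the segment from $r$ to $r'$ into finitely many open pieces on which demand is constant. A bundle demanded on a piece minimizes $\langle r'-r,\cdot\rangle$ over the demand set at its left end, and maximizes it over the demand set at its right end. By Fact~\ref{fact}(i), every bundle demanded at the right end therefore has at most as many units from $X$ as every bundle demanded at the left end. Chain these inequalities and take convex combinations.
\end{proof}

\section{Ascending Auctions with a Price Cap}\label{sec:auction}
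\subsection{Overview of the Proposed Mechanism}
For an allocation $x=(x_i)_i$, we write $z=\sum_ix_i$ for its total; likewise $z'$ is the total of $x'$. Given $t\ge0$ and $y\in\R^M$, a pair $(x,p)$ is a \emph{$(t,y)$-equilibrium} if $p\in[0,t]^M$, $x_i\in\conv D_i(p)$ for all $i$, and
\begin{equation}\label{eq:cap}
z_j\ge y_j\ \text{ if }p_j>0,\qquad z_j\le y_j\ \text{ if }p_j<t.
\end{equation}
Thus only goods at the cap $t$ can be oversold. Put $\delta=1/(m+1)$ and $\bar y=s+\delta\chi_M$. We will see that all $(t,\bar y)$-equilibria have the same price $p(t)$. An allocation $x$ is \emph{valid} at time $t$ if $(x,p(t))$ is a $(t,\bar y)$-equilibrium. The valid allocations at a given time form a convex set. A \emph{certificate} is a valid allocation with entries in $\delta\Z$.

Our auction posts $p(t)$ as $t$ grows, and stops when no set is over-demanded. For piecewise-linear payments, Algorithm~\ref{alg} traces this path. Given $R=X^*(p)$, let $B_i\subseteq\R^R$ be the base polyhedron that Fact~\ref{fact}(ii) associates with $D_i(p)$ and $R$. With $c_{ij}=\log q'_{ij}(p_j)$, consider
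\begin{equation}\label{eq:lp}
\min\ \sum_i\sum_{j\in R}c_{ij}x_{ij}\quad\text{s.t.}\quad x_i\in B_i\ \ (\forall i),\qquad
\begin{cases}z_j=\bar y_j&(j\in R,\ p_j<t),\\ z_j\ge\bar y_j&(j\in R,\ p_j=t).\end{cases}
\end{equation}
After scaling by $m+1$, this is a weighted polymatroid intersection problem. Like the direction problem of \cite{OS}, it is solvable in polynomial time with demand and exchange oracles.

\begin{algorithm}[t]
\caption{\textsc{Ascending Auction with a Price Cap}}\label{alg}
\begin{algorithmic}[1]
\STATE Set $t=0$ and $p=0$.
\STATE Compute $R=X^*(p)$. If $R=\emptyset$, output $p$ and stop.
\STATE Solve \eqref{eq:lp}, with optimal multipliers $\lambda_j$ for the terms $z_j-\bar y_j$. Set $d_j=\exp(\lambda_j)$ for $j\in R$, and $d_j=0$ otherwise.
\STATE Move $(t,p)$ along $(1,d)$ until a new bundle is demanded, a price reaches a breakpoint, or a price below the cap catches up with it. Go to Line 2.
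\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
The price $p(t)$ exists, is unique, and is continuous and nondecreasing in $t$. Let $T=\max_j\pmin_j$. Then $p(t)=\pmin$ for $t\ge T$, and some set is over-demanded at $p(t)$ for $t<T$. The path $p(\cdot)$ is an ascending auction. For piecewise-linear payments, Algorithm~\ref{alg} traces it and all its directions satisfy (LSC).
\end{theorem}

\begin{theorem}\label{thm:worst}
For piecewise-linear payments with $k$ distinct slopes, the number of rounds is
\[
O\bigl(m(nmS+b)\bigr)\cdot\min\bigl\{(nS+1)^k,\ n^22^{O(S)}\bigr\}.
\]
\end{theorem}

\begin{theorem}\label{thm:smooth}
Let $\zeta_{ij}$ and $\xi_{ij}$ be independent random variables with densities at most $\phi$.
\begin{enumerate}
\item[(i)] Let $q_{ij}=e^{\zeta_{ij}}\bar q_{ij}$, where $|\zeta_{ij}|\le L$ and $\bar q_{ij}$ is piecewise-linear with slopes in $[e^{-L},e^L]$. For any fixed valuations, the expected number of rounds is $O(\phi L(nmS)^2(nmS+b))$.
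\item[(ii)] Fix any payment functions. Let $v_i(x_i)=\bar v_i(x_i)+\sum_j\xi_{ij}x_{ij}$, where $\bar v_i$ is a fixed valuation, $\xi_{ij}\ge0$, and always $v_i(\chi_j)\le V$. Then one can keep a certificate valid for all $t>0$ while changing it at most $3\phi Vn(m+1)S$ times in expectation. For piecewise-linear payments, the expected number of rounds is at most $3\phi Vn(m+1)S+b+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $m$ be sufficiently large and $2\le k\le\frac16\log_3m$. There is a market with $m$ unit-supply goods, $m+1$ unit-demand buyers, and linear payments with at most $k$ distinct slopes, on which every ascending auction takes at least $m^{(k-1)/6-3}$ rounds. The slopes can be arbitrarily close to $1$.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:correct}.

\subsection{Convergence to the Minimum Equilibrium Price}
Let $Y$ be the set of $y$ with $y_j>s_j$ for all $j$ and $y(M)<S+1$. Note that $\bar y\in Y$.

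\begin{lemma}\label{lem:unique}
For every $t\ge0$ and $y\in Y$, a $(t,y)$-equilibrium exists. Its price $p(t)$ depends only on $t$, and is continuous and nondecreasing.
\end{lemma}
\begin{proof}
Map $(p,z)$ to the set of pairs $(p',z')$ such that $p'$ maximizes $\langle p',z-y\rangle$ over $[0,t]^M$ and $z'\in\sum_i\conv D_i(p)$. Kakutani's theorem gives a fixed point, which satisfies \eqref{eq:cap}.

Let $(x,p)$ be a $(t,y)$-equilibrium and $(x',p')$ a $(t',y')$-equilibrium, with $t\le t'$ and $y,y'\in Y$. Suppose that $X=\{j\mid p_j>p'_j\}$ is nonempty. On $X$ we have $p_j>0$ and $p'_j<t'$. Lemma~\ref{lem:compare} then gives an integer $\kappa$ with
\[
s(X)<y(X)\le z(X)\le\kappa\le z'(X)\le y'(X)<s(X)+1,
\]
which is impossible. This proves monotonicity and uniqueness. The graph of $p(\cdot)$ is closed, so $p(\cdot)$ is continuous.
\end{proof}

\begin{lemma}\label{lem:cert}
Put $y^0=s$ and $y^\ell=s+\chi_\ell$ for $\ell\in M$. For every $t$ and $\ell$, there is an allocation $x^\ell(t)$ of bundles in $D_i(p(t))$ that forms a $(t,y^\ell)$-equilibrium with $p(t)$. The average of any such $m+1$ allocations is a certificate.
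\end{lemma}
\begin{proof}
Letting $y\in Y$ tend to $y^\ell$ gives a fractional solution. For fixed $p$, condition \eqref{eq:cap} confines $z$ to an integral box, so Fact~\ref{fact}(iii) gives an integral one. Finally, $\bar y$ is the average of the $y^\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}, general payments]
Let $p^\circ$ be any equilibrium price and $X=\{j\mid p_j(t)>p^\circ_j\}$. For a valid allocation, Lemma~\ref{lem:compare} gives $\bar y(X)\le z(X)\le s(X)$. Hence $X=\emptyset$ and $p(t)\le p^\circ$.

Marginal values of good $j$ are at most $v_i(\chi_j)$. For large $t$, therefore, nobody demands a good of price $t$, and no good is at the cap. Then $x^0(t)$ sells at most the supply, and sells all of every good with a positive price. By monotonicity of valuations, the leftover free units can be given to any buyer. So $p(t)=\pmin$. A valid allocation at this time has $z\le\bar y$, and thus forms an equilibrium with $\pmin$ for every cap $t\ge T$.

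For $t<T$, the set $X=\{j\mid p_j(t)<\pmin_j\}$ is nonempty. Comparing with a valid allocation at time $T$ gives $\sum_i\mu_i(X;p(t))\ge\bar y(X)>s(X)$.

Lastly, whether $p$ is the price of a $(t,\bar y)$-equilibrium depends only on the demand sets at $p$. By uniqueness, the path satisfies Definition~\ref{def:auction}.
\end{proof}

\subsection{Directional Price Updates}
Suppose now that payments are piecewise-linear. A \emph{cell} is a closed box of prices on which all $q_{ij}$ are affine. A nondecreasing family of prices splits into at most $b+1$ consecutive parts, each contained in a cell.

\begin{lemma}\label{lem:affine}
If $p(t)$ and $p(t')$ lie in one cell and $x$ is valid at both times, then $x$ is valid on $[t,t']$ and $p(\cdot)$ is affine there.
\end{lemma}
\begin{proof}
Fix $x$. Condition \eqref{eq:cap} says that $p_j=0$ if $z_j<\bar y_j$, and that $p_j$ equals the cap if $z_j>\bar y_j$. The condition $x_i\in\conv D_i(p)$ says that $x_i$ maximizes utility for the concave closure of $v_i$, which is linear in the payments. So the pairs (cap, price in the cell) that form an equilibrium with $x$ are a convex set. Now apply Lemma~\ref{lem:unique}.
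\end{proof}

There are finitely many possible certificates, and each is valid on a closed set of times. Hence $p(\cdot)$ has finitely many affine pieces.

\begin{proof}[Proof of Theorem~\ref{thm:correct}, piecewise-linear payments]
Let $t<T$ and $p=p(t)$. Choose $t_1>t$ so that the path on $[t,t_1]$ lies in a cell and has a common certificate $x^\circ$, with total $z^\circ$. Let $R$ be the set of goods whose prices rise on this interval. On $R$ we have $z^\circ\ge\bar y$, and outside $R$ we have $z^\circ\le\bar y$, by \eqref{eq:cap} at $t_1$. For $\tau\in[t,t_1)$, Lemma~\ref{lem:compare} gives $x^\circ_i(R)=\mu_i(R;p(\tau))$. Thus, for all $X\subseteq M$,
\[
\mathcal O(X;p(\tau))-\delta|X|\le z^\circ(X)-\bar y(X)\le z^\circ(R)-\bar y(R)=\mathcal O(R;p(\tau))-\delta|R|.
\]
Since $\mathcal O$ is integral and $\delta m<1$, the set $R$ is a smallest maximizer of $\mathcal O(\cdot\,;p(\tau))$. So $R=X^*(p(\tau))$, which is (LSC).

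The restriction of $x^\circ$ to $R$ is feasible for \eqref{eq:lp}. Let $(x,\lambda)$ be an optimal primal-dual pair. Then $x_i$ minimizes $\sum_{j\in R}(c_{ij}+\lambda_j)x_{ij}$ over $B_i$. For $j\in R$ at the cap, $\lambda_j\le0$, with equality if $z_j>\bar y_j$. By Fact~\ref{fact}(ii), $x_i$ also minimizes the marginal payment $\sum_{j\in R}q'_{ij}(p_j)d_jx_{ij}$ over $B_i$. Extend $x_i$ by the entries of $x_i^\circ$ outside $R$. By Fact~\ref{fact}(i) and (ii), the result minimizes the marginal payment over $\conv D_i(p)$, so it lies in $\conv D_i(p+\varepsilon d)$ for small $\varepsilon$. The conditions on $\lambda$ give \eqref{eq:cap} for the cap $t+\varepsilon$. All of this persists until an event in Line~4 occurs, so $p+\varepsilon d=p(t+\varepsilon)$ up to that event.

On an affine piece within a cell, each new bundle of buyer $i$ lowers her holdings of one of at most $m$ fixed level sets in Lemma~\ref{lem:compare}, and raises none. Hence Line~4 is executed $O(nmS)$ times per piece, and the algorithm terminates.
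\end{proof}

The proofs below count affine pieces within cells. Multiplying our bounds on rounds by $O(nmS)$ therefore bounds the iterations of Algorithm~\ref{alg} as well.

\section{Worst-Case Convergence (Proof of Theorem~\ref{thm:worst})}\label{sec:worst}
We divide time into polynomially many phases, and show that a cost defined by the slopes decreases in each phase.

\subsection{Phases and Costs}
The \emph{excess} of an allocation is $\ex(x)=\sum_j\max\{z_j-\bar y_j,0\}\le nS$. Let $x$ and $x'$ be valid at times $t<t'$, and let $R=\{j\mid p_j(t)<p_j(t')\}$. At time $t'$, goods in $R$ have positive prices and the others are below the cap. By Lemma~\ref{lem:compare}, there is an integer $\kappa$ with
\begin{equation}\label{eq:excess}
\ex(x')=z'(R)-\bar y(R)\le\kappa-\bar y(R)\le z(R)-\bar y(R)\le\ex(x).
\end{equation}
If $\ex(x)=\ex(x')$, then $x_i(R)=x'_i(R)$ for all $i$, and $z\ge\bar y$ on $R$. Moreover, $\ex(x)\equiv-\delta|R|\pmod1$, so the excess determines $|R|$.

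Certificates have excess in $\delta\Z$. Removing finitely many points from $[0,T]$ thus leaves $O(nmS+b)$ open intervals, called \emph{phases}, on each of which the excess is constant and the path lies in a cell. The set $R$ grows with the interval $[t,t']$ but has constant size, so it is the same for all pairs of times in a phase. As a phase is open, goods in $R$ have positive prices and the others are below the cap throughout. By Lemma~\ref{lem:compare}, applied to an earlier and a later time, all bundles that buyer $i$ demands during the phase contain the same number of units from $R$.

The next lemma allows the two equilibria to have different payment functions, as we will need in Section~\ref{sec:smooth}.

\begin{lemma}\label{lem:cost}
Let $(x,p)$ be a $(t,y)$-equilibrium and $(x',p')$ a $(t',y)$-equilibrium, with $t<t'$ and $p\le p'$. Let $R=\{j\mid p_j<p'_j\}$. Suppose that buyer $i$'s payment for good $j$ rises by $e^{c_{ij}}(p'_j-p_j)$ for $j\in R$ and is otherwise unchanged. Suppose also that $x_i(R)=x'_i(R)$ for all $i$, and that $z\ge y$ on $R$. Put
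\[
C_i(x)=\sum_{j\in R}c_{ij}x_{ij},\qquad C(x)=\sum_iC_i(x),\qquad\lambda_j=\log\frac{p'_j-p_j}{t'-t}.
\]
Then, for each $i$,
\begin{equation}\label{eq:buyer}
C_i(x')-C_i(x)+\sum_{j\in R}\lambda_j(x'_{ij}-x_{ij})\le0,
\end{equation}
and $C(x')\le C(x)$. If $C(x')=C(x)$ and $z\le y$ outside $R$, then $(x,p')$ is a $(t',y)$-equilibrium.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compare}, the vector $x'_i-x_i$ has a nonpositive sum on every upper level set of $(c_{ij}+\lambda_j)_{j\in R}$. Its sum on $R$ is zero. Summation by parts gives \eqref{eq:buyer}.

Let $j\in R$, so that $z_j,z'_j\ge y_j$. If $z'_j>z_j$, then $p'_j=t'$ and $\lambda_j\ge0$. If $z'_j<z_j$, then $p_j=t$ and $\lambda_j\le0$. Thus $\lambda_j(z'_j-z_j)\ge0$, and summing \eqref{eq:buyer} over $i$ gives $C(x')\le C(x)$.

In the case of equality, all the level-set sums vanish. The payments for $x_i$ and $x'_i$ then rise equally, so $x_i\in\conv D_i(p')$. If $z_j>y_j$, then $j\in R$ and $p_j=t$. Either $z'_j>y_j$, or $z'_j<z_j$ and hence $\lambda_j=0$. In both cases $p'_j=t'$. This gives \eqref{eq:cap}.
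\end{proof}

Fix a phase, with $c_{ij}$ the logarithms of its slopes. For each $\ell$, Lemma~\ref{lem:cost} shows that $C(x^\ell(t))$ is nonincreasing. If all $m+1$ costs agree at $t<t'$, the average of the $x^\ell(t)$ is valid at both times, and $p(\cdot)$ is affine between them. So the phase has at most $(m+1)\Lambda$ pieces, where $\Lambda$ is the largest number of values that one of these costs takes.

\subsection{Counting the Costs}
With $k$ distinct slopes, a cost is determined by the number of units bought at each slope. Hence $\Lambda\le(nS+1)^k$. The following proposition completes the proof of Theorem~\ref{thm:worst}.

\begin{proposition}
In every phase, $\Lambda\le n^22^{O(S)}$.
\end{proposition}
\begin{proof}
Fix $\ell$ and choose one time for each value of $C(x^\ell(t))$. Losing a factor $2^m$, keep only times with the same set $U\subseteq R$ of goods below the cap. Exactly $K=y^\ell(U)\le S+1$ units of $U$ are sold at each such time. Label them and assign each label to its holder. Between two of these times, $\lambda_j=0$ on $R\setminus U$. Summing \eqref{eq:buyer} over a group of buyers therefore gives:
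\begin{itemize}
\item[($*$)] The total cost of a group is nonincreasing over the times at which it holds a given set of labels.
\end{itemize}
Each $C_i$ takes at most $2^S$ values. The number of values of a sum of nonincreasing functions is at most the sum of their numbers of values. This settles $K=0$, so let $K\ge1$.

Color the buyers at random with $K$ colors. At any given time, the holders receive distinct colors with probability at least $K!/K^K\ge e^{-K}$. Losing a factor $e^K4^K$, we may thus fix a coloring and keep only times at which the holders have distinct colors and each color holds a prescribed number of labels.

Consider a set of colors comprising $n'$ buyers and holding $a$ labels. We claim that, over the times at which it holds a given set of labels, its cost takes at most $9^an'n2^S$ values. If $a=0$ or there is just one color, fix the holder, if any, in at most $n$ ways. Then ($*$) applies to each buyer separately, and there are at most $n'n2^S$ values. Otherwise, choose a color such that the preceding colors and the following colors each hold at most $a/2$ labels. Fix the distribution of labels among these three groups, in at most $3^a$ ways. By ($*$) and induction, there are at most $3^a9^{a/2}n'n2^S$ values, as claimed.

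Taking all colors gives $\Lambda\le2^m(36e)^Kn^22^S$.
\end{proof}

\section{Smoothed Convergence (Proof of Theorem~\ref{thm:smooth})}\label{sec:smooth}
A change of certificate requires a tie in some entry $x_{ag}$. We show that at each time only one value of the corresponding random variable produces this tie, and that this value has small total variation.

\subsection{Critical Times}
Fix a buyer $a$, a good $g$, and an odd multiple $h$ of $\delta/2$ with $0<h<s_g$. There are $n(m+1)S$ such triples. A time $t>0$ is \emph{critical} for the triple if there are valid allocations $x^-$ and $x^+$ with $x^\pm_{ag}=h\pm\delta/2$. Their midpoint is valid and has entry $h$. By convexity, if two certificates at time $t$ differ in the entry $(a,g)$, then $t$ is critical for some $(a,g,h)$.

We regard the value $\xi_{ag}$ as a subsidy deducted from $a$'s payment for $g$. Both kinds of perturbation then affect only payments.

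\begin{lemma}\label{lem:cut}
Let $(x,p)$ and $(x',p')$ be $(t,\bar y)$- and $(t',\bar y)$-equilibria, with $t\le t'$, of two markets that differ only in $a$'s payment for $g$. Let $r$ and $r'$ be this payment in the two equilibria. If $x_{ag}=x'_{ag}=h$, then $p\le p'$ and $r\le r'$.
\end{lemma}
\begin{proof}
Let $X=\{j\mid p_j>p'_j\}$. Every buyer other than $a$ pays more in the first equilibrium exactly on $X$. For $a$, the corresponding set $X_a$ differs from $X$ at most in $g$. Let $\sigma=|X_a|-|X|\in\{-1,0,1\}$. Lemma~\ref{lem:compare} gives an integer $\kappa$ with
\[
z(X)+\sigma h\le\kappa\le z'(X)+\sigma h.
\]
On $X$ we have $z\ge\bar y\ge z'$, so $\kappa=s(X)+\delta|X|+\sigma h$. Since $h\notin\delta\Z$, we get $\sigma=0$. Then $\delta|X|$ is an integer, so $X=X_a=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $f$ be a function of total variation at most $W$ on a subset of $\R$. If $\xi$ has density at most $\phi$, the equation $f(t)=\xi$ has at most $\phi W$ solutions in expectation.
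\end{lemma}
\begin{proof}
This is Banach's indicatrix argument. Partition $\R$ into intervals of length $2^{-l}$, and count those on which $\inf f\le\xi\le\sup f$. The expected count is at most $\phi W$. Let $l\to\infty$ and apply Fatou's lemma.
\end{proof}

\subsection{Random Values}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}(ii)]
Fix a triple $(a,g,h)$ and all variables except $\xi_{ag}$. At a critical time, write $\alpha=q_{ag}(p_g)$ and $r=\alpha-\xi_{ag}$. By Lemma~\ref{lem:cut}, each $t$ is critical for at most one value $f(t)=\alpha(t)-r(t)$ of $\xi_{ag}$, and both $\alpha(t)$ and $r(t)$ are nondecreasing. Since $a$ demands $g$, we have $\alpha\in[0,V]$ and $r\in[-V,V]$. So $f$ has variation at most $3V$. By Lemma~\ref{lem:cross}, the expected number of critical times over all triples is at most $3\phi Vn(m+1)S$.

Between critical times the certificate is unique. It is also constant, because each of the finitely many candidates is valid on a closed set. Lemma~\ref{lem:affine} gives the bound on rounds.
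\end{proof}

\subsection{Random Rates}
Multiplying a payment function does not break ties among free goods, so we now count only critical times with $p_g>0$. Fix a triple $(a,g,h)$ and all variables except $\zeta_{ag}$. At such a time, write $\alpha=\bar q_{ag}(p_g)>0$ and $r=e^{\zeta_{ag}}\alpha$. By Lemma~\ref{lem:cut}, each $t$ is such a time for at most one value
\[
f(t)=\log\bigl(r(t)/\alpha(t)\bigr)\in[-L,L]
\]
of $\zeta_{ag}$. The associated prices, and hence $\alpha(t)$, as well as $r(t)$, are nondecreasing in $t$.

\begin{proposition}\label{prop:var}
The total variation of $f$ is $O(LnmS(nmS+b))$.
\end{proposition}
\begin{proof}
Take finitely many times $t_1<t_2<\cdots$ in the domain of $f$. Write $f_l,\alpha_l,r_l,p^l$ for the data at $t_l$. Let $x^{l,\pm}$ be the two allocations at $t_l$, let $x^l$ be their midpoint, and put $E_l=\ex(x^l)$.

\emph{Step 1: blocks.} For $l<l'$, let $R=\{j\mid p^l_j<p^{l'}_j\}$. Let $R_a$ be the set on which $a$'s payment rises, and $\sigma=|R_a|-|R|$. Applying Lemma~\ref{lem:compare} to $R_a$ for buyer $a$ and to $R$ for the others, we obtain, as in \eqref{eq:excess},
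\begin{equation}\label{eq:excess2}
E_{l'}=z^{l'}(R)-\bar y(R)\le\kappa-\sigma h-\bar y(R)\le z^l(R)-\bar y(R)\le E_l
\end{equation}
for an integer $\kappa$. The middle term is a multiple of $\delta/2$. So $E_l$ is nonincreasing, and at most one term lies strictly between two consecutive multiples of $\delta/2$. The sequence therefore splits into $O(nmS+b)$ consecutive blocks, each with constant excess $E$ and with prices in one cell. Passing from one block to the next changes $f$ by at most $2L$. It suffices to bound the variation inside a block by $O(LnmS)$.

\emph{Step 2: the rising set.} Inside a block, \eqref{eq:excess2} holds with equality. If $E\notin\delta\Z$, then $\sigma\ne0$ for the first and last terms. Only one of $\alpha$ and $r$ then changes in the block, so $f$ is monotone and varies by at most $2L$.

If $E\in\delta\Z$, then $\sigma=0$ for all pairs. As in Section~\ref{sec:worst}, $E$ determines $|R|$, so $R$ is the same for all pairs. If $g\notin R$, then $f$ is constant. Assume from now on that $g\in R$.

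Equality in \eqref{eq:excess2} means that, for each buyer, both midpoints attain the integer bound in Lemma~\ref{lem:compare}. Hence so do $x^{l,\pm}$ and $x^{l',\pm}$. Equality also gives $z^l\ge\bar y$ on $R$, and we claim that $z^{l,\pm}\ge\bar y$ on $R$. For goods with a positive price this is \eqref{eq:cap}. For a free good, $z^{l,\pm}_j\le\bar y_j\le z^l_j$ forces equality. Thus Lemma~\ref{lem:cost} applies to either of $x^{l,\pm}$ and either of $x^{l+1,\pm}$.

\emph{Step 3: secant slopes.} Put $u_l=\log\frac{r_{l+1}-r_l}{\alpha_{l+1}-\alpha_l}$. Let $C$ be the cost on $R$ defined by the slopes of the cell, using the unperturbed function $\bar q_{ag}$ for the pair $(a,g)$. Then $|C|\le2LnS$. The cost in Lemma~\ref{lem:cost} for the step from $l$ to $l+1$ is $C(x)+u_lx_{ag}$. With $A^\pm_l=C(x^{l,\pm})$, the four applications of that lemma give
\[
A^-_{l+1}\le A^-_l,\qquad A^+_{l+1}\le A^+_l,\qquad
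\delta u_l\in J_l:=\bigl[A^-_{l+1}-A^+_l,\ A^-_l-A^+_{l+1}\bigr].
\]
The intervals $J_l$ and $J_{l+1}$ both contain $A^-_{l+1}-A^+_{l+1}$. The lengths of the $J_l$ telescope to at most $8LnS$. Therefore
\[
|u_l|\le4LnS/\delta,\qquad\sum_l|u_{l+1}-u_l|\le16LnS/\delta.
\]

Finally, $r_{l+1}/\alpha_{l+1}$ is a mediant of $r_l/\alpha_l$ and $e^{u_l}$. So $f_{l+1}$ lies between $f_l$ and $u_l$, and
\[
|f_{l+1}-f_l|=|f_l-u_l|-|f_{l+1}-u_l|.
\]
Summing, the variation of $f$ in the block is at most the first value of $|f_l-u_l|$ plus $\sum_l|u_{l+1}-u_l|$. This is $O(LnmS)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}(i)]
By Proposition~\ref{prop:var} and Lemma~\ref{lem:cross}, the expected number of critical times with $p_g>0$, over all triples, is $O(\phi L(nmS)^2(nmS+b))$. Cut $[0,T]$ at these times, at the at most $m$ times when a price leaves $0$, and at the at most $b$ changes of cell.

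On each remaining open interval, the set of free goods is fixed. All certificates at a given time agree on the other goods, and by closedness this common part is constant. Let $x$ and $x'$ be certificates at two times of the interval. They differ only on free goods, so each buyer's utility difference between them is the same at both times, and hence is zero. Thus $x$ is valid at both times. By Lemma~\ref{lem:affine}, $p(\cdot)$ is affine on the interval. Since $\phi L\ge1/2$, the extra $m+b+1$ rounds are absorbed in the bound.
\end{proof}

\section{A Lower Bound for All Ascending Auctions (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}
We identify prices that no ascending auction can avoid. We then construct a market with many such prices from a parametric shortest path problem.

\subsection{Unavoidable Prices}
Consider $m$ unit-supply goods and $m+1$ buyers, where buyer $i$ values a bundle at the largest $v_{ij}\ge0$ in it. Let $u_i(p)=\max_j(v_{ij}-q_{ij}(p_j))$, and let $G(p)$ be the bipartite graph of the pairs $(i,j)$ attaining these maxima. Call a price $\gamma$ \emph{tight} if, for every buyer $i$, we have $u_i(\gamma)>0$ and $G(\gamma)-i$ has a perfect matching.

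\begin{lemma}\label{lem:force}
The path of every ascending auction passes through every tight price.
\end{lemma}
\begin{proof}
Let $\gamma$ be tight. At prices at most $\gamma$, all $m+1$ buyers want a good, so the path $\pi$ must leave the box $[0,\gamma]$. Let $\tau_0$ be its last time in the box, and suppose that $\pi_j(\tau_0)<\gamma_j$ for some $j$. Take a buyer $i$ adjacent to $j$ in $G(\gamma)$. Then $u_i(\pi(\tau_0))>u_i(\gamma)$. Hence there is $\tau_1>\tau_0$ with $u_i(\pi(\tau))>u_i(\gamma)$ for all $\tau\le\tau_1$.

Replace each value $v_{il}$ of this buyer by $\max\{v_{il}-u_i(\gamma),0\}$. Her demand is unchanged wherever $u_i(p)>u_i(\gamma)$. So the auction also reaches $\pi(\tau_1)\not\le\gamma$ in the new market. But there $\gamma$ is an equilibrium price: buyer $i$ receives nothing and the others are perfectly matched. The auction has thus overshot the minimum equilibrium price, a contradiction.
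\end{proof}

\subsection{Parametric Paths with Few Slopes}
\begin{proposition}\label{prop:paths}
For integers $1\le d<K$, there is an acyclic digraph on $O(3^dK^4)$ vertices, with a source and a sink, and with arc costs affine in a parameter $\tau$, such that:
\begin{enumerate}
\item[(i)] the coefficients of $\tau$ take at most $d$ nonzero values;
\item[(ii)] for $K^d$ positive values of $\tau$, the shortest source--sink paths are unique and pairwise distinct.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I_0=\{0\}$ and $I_d=\{4Ky+r\mid y\in I_{d-1},\ 0\le r<K\}$. Let $\sigma(y)$ be the digit sum of $y$ in base $4K$. For integers $d\ge0$ and $B\ge1$ with $B+dK\le K^2$, and for $|\lambda|\le K^{-3}$, we build a layered graph $H(d,B,\lambda)$. Its inputs are $0,\dots,B-1$, its outputs are $0,\dots,B+dK-1$, and it has the following property.
\begin{itemize}
\item[($\dagger$)] For each $y\in I_d$ and input $u$, there is a \emph{designated} path from $u$ to the output $u+\sigma(y)$. Whenever $|\tau-y|\le1/4$, it costs $F_{d,y}(\tau)+\lambda uy$, and every other path from $u$ to an output costs at least $1$ more. Here $F_{d,y}$ does not depend on $u$, $B$, or $\lambda$.
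\end{itemize}
For $d=0$, take a single layer. For $d\ge1$, put $Q=32K^4$ and connect four parts in series:
\begin{enumerate}
\item $H(d-1,B,4K\lambda/Q)$;
\item $H(d-1,B,-32K/Q)$ with all arcs reversed, sharing its output layer with part 1;
\item \emph{link} arcs $u'\to u'+r$ of cost $4r^2-8r\tau+\lambda u'r$, for $0\le u'<B$ and $0\le r<K$;
\item $H(d-1,B+K,32K/Q)$.
\end{enumerate}
In parts 1, 2, and 4, replace each arc cost $c(\tau)$ by $Q\,c(\tau/4K)$.

To verify ($\dagger$), let $y'=4Ky+r_0\in I_d$ and $|\tau-y'|\le1/4$. Then $|\tau/4K-y|\le1/4$. Write $F=Q\,F_{d-1,y}(\tau/4K)$, and consider a path from $u$ that uses the link arc $u'\to u'+r$. By induction, its portions in parts 1, 2, and 4 cost at least
\[
F+4K\lambda uy,\qquad F-32Ku'y,\qquad F+32K(u'+r)y,
\]
respectively. A designated portion attains its bound, and any other exceeds it by at least $Q$. The total cost is therefore at least
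\begin{equation}\label{eq:path}
3F+4K\lambda uy+4r^2-8r(\tau-4Ky)+\lambda u'r.
\end{equation}
If $u'\ne u$, the portions in parts 1 and 2 cannot both be designated, since they share an endpoint. The expression $4r^2-8r(\tau-4Ky)$ is minimized at $r_0$, and is larger by at least $2$ at any other integer. The term $\lambda u'r$ varies by at most $1$.

Designate the path with $u'=u$, $r=r_0$, and three designated portions. It attains \eqref{eq:path} and beats every other path by at least $1$. It ends at $u+\sigma(y')$, and its cost depends on $u$ and $\lambda$ only through $4K\lambda uy+\lambda ur_0=\lambda uy'$. This proves ($\dagger$). By induction, different elements of $I_d$ have different designated paths.

Take $H(d,1,0)$, join its outputs to a sink at zero cost, and use the values $\tau=y+1/4$ for $y\in I_d$. There are fewer than $3^d$ layers of link arcs, each with at most $K^3$ arcs. Every coefficient of $\tau$ has the form $-8r(8K^3)^l$ with $0\le r<K$ and $0\le l<d$. Subdividing each link arc with $r\ge1$ into $r$ arcs of equal cost gives (i) and the bound on the size.
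\end{proof}

\subsection{The Market}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Proposition~\ref{prop:paths} with $K=\lceil m^{1/6}\rceil$ and $d=k-1$. As $3^d\le K$, the graph has $O(K^5)\le m$ vertices. Insert arcs of zero cost before the sink until there are $m+1$ vertices.

Let the goods be the vertices other than the source, and let buyers $1,\dots,m$ be the vertices other than the sink. Give the pair $(i,j)$ the cost $\alpha_{ij}+\beta_{ij}\tau$, equal to the arc cost if $(i,j)$ is an arc, to $0$ if $i$ and $j$ are the same vertex, and to a very large constant otherwise. As the graph is acyclic, perfect matchings avoiding the last kind of pair correspond to source--sink paths. So there is a set $\mathcal T$ of $K^{k-1}$ positive parameters whose minimum-cost perfect matchings are unique and pairwise distinct.

Add a buyer $0$ with $\alpha_{0j}=\beta_{0j}=0$, and define
\[
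v_{ij}=V-\alpha_{ij},\qquad q_{ij}(p_j)=(1+\varepsilon\beta_{ij})p_j.
\]
Here $\varepsilon>0$ is small, and $V$ is so large that every good gives every buyer positive utility at all prices up to $\max\mathcal T/\varepsilon$. There are at most $k$ slopes. Below, implied constants do not depend on $\varepsilon$ or $V$.

Fix $\tau\in\mathcal T$. Let $\gamma=p(\tau/\varepsilon)$ be the price of our auction at the cap $\tau/\varepsilon$, and take a valid allocation. Its total satisfies $z(M)\ge m+1>\bar y(M)$, so some good is at the cap and is a best good for some buyer. Since $q_{ij}(\gamma_j)=\gamma_j+O(1)$, this forces $\gamma_j=\tau/\varepsilon-O(1)$ for all $j$. Hence all prices are positive, and
\begin{equation}\label{eq:approx}
v_{ij}-q_{ij}(\gamma_j)=V-\gamma_j-(\alpha_{ij}+\beta_{ij}\tau)+O(\varepsilon).
\end{equation}
Every demanded bundle is now a single good, and $z(X)\ge\bar y(X)>|X|$ for each nonempty $X\subseteq M$. So $X$ has at least $|X|+1$ neighbors in $G(\gamma)$. By Hall's theorem, $\gamma$ is tight.

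A perfect matching in $G(\gamma)-0$ maximizes the total utility of buyers $1,\dots,m$. By \eqref{eq:approx}, for small $\varepsilon$ it must be the minimum-cost matching at $\tau$. The $K^{k-1}$ tight prices therefore have distinct graphs $G(\gamma)$, and every ascending auction visits all of them by Lemma~\ref{lem:force}.

Along a line segment, $u_i$ is the upper envelope of $m$ affine functions. So buyer $i$'s set of best goods changes at most $2m-2$ times, and a segment carries at most $2m(m+1)\le m^3$ distinct graphs. The number of rounds is at least $K^{k-1}/m^3\ge m^{(k-1)/6-3}$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}
Frictions make a polynomial worst-case bound impossible for ascending auctions, even with unit demand and linear payments. For $m$ unit-supply goods and $m+1$ buyers with linear payments, the optimal number of rounds is $m^{\Theta(k)}$ when the number $k$ of slopes lies between an absolute constant and $\frac16\log_3m$. The price-cap auction attains this bound, and it is polynomial in expectation for all valuations once the rates are random.

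Two questions remain. With unrestricted slopes, we have not closed the gap between $m^{\Omega(\log m)}$ and $2^{O(m)}$ for these markets. Also, our smoothed analysis relies on a price path that does not depend on its history, and we do not know whether the direction rule of \cite{OS} has the same guarantee.

\begin{thebibliography}{99}\small
\bibitem{AJM} S. Alaei, K. Jain, and A. Malekian. Competitive equilibria in two sided matching markets with non-transferable utilities. arXiv:1006.4696.
\bibitem{Alkan} A. Alkan. Existence and computation of matching equilibria. \emph{European J. Political Economy} 5, 1989.
\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{ABR} E. R. Arunachaleswaran, S. Barman, and N. Rathi. Fully polynomial-time approximation schemes for fair rent division. arXiv:1807.04163.
\bibitem{Ausubel} L. M. Ausubel. An efficient dynamic auction for heterogeneous commodities. \emph{American Economic Review} 96, 2006.
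\bibitem{BEF} E. Balkanski, C. En, and Y. Faenza. An algorithm for the assignment game beyond additive valuations. arXiv:2406.13620.
\bibitem{BCMRR} T. Brunsch, K. Cornelissen, B. Manthey, H. R\"oglin, and C. R\"osner. Smoothed analysis of the successive shortest path algorithm. \emph{SIAM J. Computing} 44, 2015.
\bibitem{Carstensen} P. J. Carstensen. \emph{The Complexity of Some Problems in Parametric Linear and Combinatorial Programming}. PhD thesis, University of Michigan, 1983.
\bibitem{Dreze} J. H. Dr\`eze. Existence of an exchange equilibrium under price rigidities. \emph{International Economic Review} 16, 1975.
\bibitem{DHW} P. D\"utting, M. Henzinger, and I. Weber. An expressive mechanism for auctions on the web. \emph{ACM Trans. Economics and Computation} 4, 2015.
\bibitem{FJJT} T. Fleiner, R. Jagadeesan, Z. Jank\'o, and A. Teytelboym. Trading networks with frictions. \emph{Econometrica} 87, 2019.
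\bibitem{Fujishige} S. Fujishige. \emph{Submodular Functions and Optimization}, 2nd ed. Elsevier, 2005.
\bibitem{FY} S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research} 28, 2003.
\bibitem{GR} K. Gajjar and J. Radhakrishnan. Parametric shortest paths in planar graphs. arXiv:1811.05115.
\bibitem{GS} F. Gul and E. Stacchetti. The English auction with differentiated commodities. \emph{J. Economic Theory} 92, 2000.
\bibitem{Gusfield} D. Gusfield. \emph{Sensitivity Analysis for Combinatorial Optimization}. PhD thesis, University of California, Berkeley, 1980.
\bibitem{HY} P. Hrube\v s and A. Yehudayoff. Shadows of Newton polytopes. \emph{Israel J. Mathematics} 256, 2023.
\bibitem{KC} A. S. Kelso and V. P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1982.
\bibitem{MT} D. Mishra and D. Talman. Characterization of the Walrasian equilibria of the assignment model. \emph{J. Mathematical Economics} 46, 2010.
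\bibitem{MS} K. Mulmuley and P. Shah. A lower bound for the shortest path problem. \emph{J. Computer and System Sciences} 63, 2001.
\bibitem{Murota} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{OS} T. Oki and R. Sato. Ascending auctions for combinatorial markets with frictions: A unified framework via discrete convex analysis. arXiv:2604.10563, 2026.
\bibitem{Schlegel} J. C. Schlegel. The structure of equilibria in trading networks with frictions. \emph{Theoretical Economics} 17, 2022.
\bibitem{ST} D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time. \emph{J. ACM} 51, 2004.
\bibitem{Velez} R. A. Velez. A polynomial algorithm for maxmin and minmax envy-free rent division on a soft budget. arXiv:2002.02966.
\end{thebibliography}
\end{document}
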